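\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, graphicx, xcolor, a4wide, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\b}[1]{\mathbf{#1}}
\newcommand{\Dh}{\mathrm{D}_\circ}
\newcommand{\Ds}{\mathrm{D}_\bullet}
\newcommand{\Dhb}{\overline{\mathrm{D}}_\circ}
\newcommand{\Dsb}{\overline{\mathrm{D}}_\bullet}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\gFan}{\mathcal{F}^{\mathbf{g}}}
\newcommand{\Acco}{\mathsf{Acco}}
\newcommand{\Zono}{\mathsf{Zono}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
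\newcommand{\dotprod}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\ZZZ}{\mathsf{Z}}
\newcommand{\SSS}{\reflectbox{$\mathsf{Z}$}}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}
\DeclareMathOperator{\cross}{cr}

\title[A short proof for the accordiohedron]{A short proof that the accordiohedron \\ realizes the accordion complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~Manneville and V.~Pilaud proved that the accordion complex of any dissection of a convex polygon is realized by its $\g$-vector fan, and that this is the normal fan of a polytope with explicit vertices and facets. We give a short and self-contained proof of their theorem. It rests on a single operation, exchanging the ends of two diagonals, which we use in a telescoping sum and in an induction on the number of crossings. It needs no flips, no criterion for fans or for polytopality, and no previous realization of the associahedron.

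\medskip
\noindent
\textsc{keywords.} Associahedra $\cdot$ Accordiohedra $\cdot$ Zonotopes $\cdot$ $\g$- and $\b{c}$-vectors.
\end{abstract}

\maketitle

The non-crossing sets of internal diagonals of a convex polygon index the faces of a simple polytope, the \defn{associahedron}. Among its many realizations, those of J.-L.~Loday~\cite{Loday}, of C.~Hohlweg and C.~Lange~\cite{HL}, and of C.~Hohlweg, V.~Pilaud and S.~Stella~\cite{HPS} have as facet normals the $\g$-vectors of the diagonals with respect to a reference triangulation. When the reference is an arbitrary dissection~$\Dh$, one keeps only the diagonals that cross a connected part of it, and obtains the \defn{accordion complex}~$\AC(\Dh)$. This complex was considered for quadrangulations by Y.~Baryshnikov~\cite{Baryshnikov} and F.~Chapoton~\cite{Chapoton}, and in general by A.~Garver and T.~McConville~\cite{GM}. The main theorem of T.~Manneville and V.~Pilaud~\cite[Sect.~2.3]{MP} states that the $\g$-vectors realize~$\AC(\Dh)$ as a complete simplicial fan, and that this fan is the normal fan of the \defn{accordiohedron}~$\Acco(\Dh)$, whose vertices and facets they give explicitly.

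Their proof proceeds flip by flip. It first shows that~$\AC(\Dh)$ is a pseudomanifold. It then propagates a reciprocity property along the flip graph, whose connectedness comes from the lattice theorem of~\cite{GM}, and obtains the duality of $\g$- and $\b{c}$-vectors by a parity analysis. Finally, it follows these vectors through a flip, in order to apply a criterion for fans~\cite{DRS} and a criterion for polytopality~\cite{HLT}. Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPP} extended this approach to gentle algebras. The other approaches that we know of start from a substantial theorem. One can project an associahedron of~\cite{HPS}, as in~\cite[Sect.~4]{MP}, or compute the type cone of the fan once the fan is known~\cite{PPPP}. One can also identify~$\AC(\Dh)$ with a support $\tau$-tilting complex~\cite{PPP, PPS} and apply general results on such complexes~\cite{DIJ, AHIKM}. Related fans were recently obtained from decompositions of flows~\cite{Berggren, ABDMPT}.

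In this paper, we derive the whole theorem from one observation: two accordion diagonals that cross the same diagonal of~$\Dh$ can exchange their ends there, and this preserves the sum of their $\g$-vectors. Summing these relations along a diagonal of~$\Dh$ gives the duality of $\g$- and $\b{c}$-vectors. Applying one of them to two crossing diagonals gives a strict inequality between the slacks of four inequalities of~$\Acco(\Dh)$. This strict inequality shows both that every proposed vertex is a vertex and that there are no others. The fan is then read off the polytope, and purity, flips and connectedness become corollaries.

Several ingredients have precedents. The relation between $\g$-vectors and the comparison of crossing numbers appear in~\cite{MP} for two diagonals related by a flip, while we use them for any two crossing diagonals. Exchanging the ends of two incompatible paths is the basic move of V.~Danilov, A.~Karzanov and G.~Koshevoy for flows~\cite{DKK}. Showing that crossing diagonals cannot be tight at the same point is a step in the constructions of associahedra by G.~Rote, F.~Santos and I.~Streinu~\cite[Sect.~5.3]{RSS} and by N.~Arkani-Hamed, Y.~Bai, S.~He and G.~Yan~\cite{ABHY}. Induction on the number of crossings is the usual way to expand a diagonal by Ptolemy relations, see for instance~\cite{Schiffler}. We have not found elsewhere the telescoping proof of duality, nor the use of this induction to check the vertices. These two arguments replace the study of flips.

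Section~\ref{sec:complex} gives the definitions and three lemmas on exchanges. Section~\ref{sec:fan} proves the duality and the main result, Theorem~\ref{thm:main}. Nothing else is needed for this theorem, apart from textbook facts on polyhedra~\cite{Ziegler}. Section~\ref{sec:complements} recovers two complements from~\cite{MP}: the accordiohedron is obtained by deleting inequalities of a zonotope, and its normal fan is also realized by projections. We do not discuss the separate results of~\cite{MP} on $\b{d}$-vectors.


\section{The accordion complex}
\label{sec:complex}

\subsection{Accordion diagonals and their $\g$-vectors}

Label $2n \ge 6$ points of a circle clockwise by the integers modulo~$2n$. The odd points are the vertices of the \defn{hollow polygon}, and the even points those of the \defn{solid polygon}. A hollow or solid \defn{diagonal} joins two vertices of the corresponding polygon, and is either a \defn{boundary edge} or \defn{internal}. Two diagonals \defn{cross} when they have four distinct endpoints that alternate on the circle. A \defn{dissection}~$\mathrm{D}$ is a set of pairwise non-crossing internal diagonals of one polygon. It cuts this polygon into closed convex \defn{cells}. Adding the boundary edges to~$\mathrm{D}$ gives a set denoted by~$\overline{\mathrm{D}}$.

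Fix a hollow dissection~$\Dh$, and let~$(\b{e}_{\delta_\circ})_{\delta_\circ \in \Dh}$ be the standard basis of~$\R^{\Dh}$. Orient a solid diagonal~$\gamma_\bullet$, and list in order the diagonals~$\delta_\circ^0, \dots, \delta_\circ^{m+1}$ of~$\Dhb$ that it crosses. The first and the last are boundary edges, the others belong to~$\Dh$, and any two consecutive ones are edges of a common cell. We call~$\gamma_\bullet$ a \defn{$\Dh$-accordion diagonal} if~$\delta_\circ^k$ and~$\delta_\circ^{k+1}$ share an endpoint for all~$0 \le k \le m$, that is, if the crossed diagonals form a connected graph. We then say that~$\gamma_\bullet$ \defn{turns} around this endpoint, and we set~$t_k = 1$ if the endpoint lies on the left of~$\gamma_\bullet$ and~$t_k = 0$ if it lies on the right. The \defn{$\g$-vector} of~$\gamma_\bullet$ is
\begin{equation}
\label{eq:g}
\g(\Dh \,|\, \gamma_\bullet) := \sum_{k=1}^{m} (t_{k-1} - t_k) \, \b{e}_{\delta_\circ^k} = \sum_{k=0}^{m} t_k \, \big( \b{e}_{\delta_\circ^{k+1}} - \b{e}_{\delta_\circ^k} \big),
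\end{equation}
where~$\b{e}_{\delta_\circ} := 0$ for a boundary edge~$\delta_\circ$. The coefficient of~$\b{e}_{\delta_\circ^k}$ is~$1$ when~$\delta_\circ^{k-1} \delta_\circ^k \delta_\circ^{k+1}$ is a~$\ZZZ$, is~$-1$ when it is a~$\SSS$, and is~$0$ when the three diagonals share a vertex. So~\eqref{eq:g} does not depend on the orientation of~$\gamma_\bullet$, and agrees with the definition in~\cite[Sect.~2.1]{MP}. We write~$\g(\gamma_\bullet)$ and say ``accordion diagonal'' when the reference is~$\Dh$.

A \defn{$\Dh$-accordion dissection} is a solid dissection made of accordion diagonals. These dissections are the faces of the \defn{accordion complex}~$\AC(\Dh)$. All these definitions also apply with the two polygons interchanged.

\begin{example}
\label{exm:basic}
A solid boundary edge always turns around the same vertex, so it is an accordion diagonal with $\g$-vector~$0$. Now let~$ij \in \Dh$. A diagonal of~$\Dhb$ that crosses~$(i+1)(j+1)$ is incident to~$i$ or~$j$, since it does not cross~$ij$. Thus, going from~$i+1$ to~$j+1$, one turns right around~$i$ until one crosses~$ij$, and then left around~$j$. For~$(i-1)(j-1)$, left and right are reversed. Both are therefore accordion diagonals, with\footnote{One example in~\cite[Sect.~2.1]{MP} displays these two signs reversed. We follow the definition given there.}
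\[
\g\big( (i+1)(j+1) \big) = -\b{e}_{ij}
\qquad\text{and}\qquad
\g\big( (i-1)(j-1) \big) = \b{e}_{ij}.
\]
\end{example}

\subsection{Exchanging ends}

The next lemma is the source of all our linear relations.

\begin{lemma}
\label{lem:exchange}
Let~$\delta_\circ \in \Dh$. Consider the endpoints of the accordion diagonals that cross~$\delta_\circ$, and let~$A$ and~$B$ be the sets of those lying on each side of~$\delta_\circ$. There are vectors~$(\b{u}_a)_{a \in A}$ and~$(\b{v}_b)_{b \in B}$ such that, for all~$a \in A$ and~$b \in B$, the diagonal~$ab$ is an accordion diagonal and
\[
\g(ab) = \b{u}_a + \b{v}_b.
\]
\end{lemma}

\begin{proof}
The diagonals crossed by~$ab$ before~$\delta_\circ$ are those that separate~$a$ from~$\delta_\circ$. Their order and their left and right endpoints do not depend on~$b$. Since some accordion diagonal starts at~$a$ and crosses~$\delta_\circ$, the diagonal~$ab$ turns in each cell before~$\delta_\circ$, and these turns only depend on~$a$. Likewise, it turns in each cell after~$\delta_\circ$, and these turns only depend on~$b$. It remains to split the last sum of~\eqref{eq:g} at~$\delta_\circ$.
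\end{proof}

For a set~$X$ of solid diagonals, let~$\cross_X(\gamma_\bullet)$ be the number of diagonals of~$X$ that cross~$\gamma_\bullet$.

\begin{lemma}
\label{lem:uncross}
For any two crossing accordion diagonals~$\gamma_\bullet, \delta_\bullet$, there are two accordion diagonals~$\mu_\bullet, \nu_\bullet$, possibly boundary edges, such that
\[
\g(\mu_\bullet) + \g(\nu_\bullet) = \g(\gamma_\bullet) + \g(\delta_\bullet)
\quad\text{and}\quad
\cross_X(\mu_\bullet) + \cross_X(\nu_\bullet) < \cross_X(\gamma_\bullet) + \cross_X(\delta_\bullet)
\]
for every set~$X$ of solid diagonals containing~$\delta_\bullet$.
\end{lemma}

\begin{proof}
Each region between the hollow polygon and the circle only meets the solid diagonals incident to one vertex. So~$\gamma_\bullet$ and~$\delta_\bullet$ cross in some cell~$\mathrm{C}$ of~$\Dh$. The diagonal~$\gamma_\bullet$ cuts off a single vertex~$v$ of~$\mathrm{C}$. One end of the segment~$\delta_\bullet \cap \mathrm{C}$ lies weakly on the same side of~$\gamma_\bullet$ as~$v$, hence on one of the two edges of~$\mathrm{C}$ at~$v$. This edge~$\delta_\circ$ is crossed by both~$\gamma_\bullet$ and~$\delta_\bullet$, and is internal since they have no common endpoint. Write~$\gamma_\bullet = ab$ and~$\delta_\bullet = a'b'$ with~$a, a'$ on the same side of~$\delta_\circ$. By Lemma~\ref{lem:exchange}, $\mu_\bullet := ab'$ and~$\nu_\bullet := a'b$ are accordion diagonals and satisfy the equality.

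As~$\gamma_\bullet$ and~$\delta_\bullet$ cross, they cannot lie on opposite sides of a diagonal. Hence a diagonal that crosses~$\mu_\bullet$ or~$\nu_\bullet$ also crosses~$\gamma_\bullet$ or~$\delta_\bullet$. For the same reason, a diagonal that crosses both~$\mu_\bullet$ and~$\nu_\bullet$ separates~$\{a, a'\}$ from~$\{b, b'\}$, and so crosses both~$\gamma_\bullet$ and~$\delta_\bullet$. The inequality follows, and it is strict because~$\delta_\bullet$ crosses~$\gamma_\bullet$ but neither~$\mu_\bullet$ nor~$\nu_\bullet$.
\end{proof}

\subsection{Reciprocity}

The following property is needed to define $\b{c}$-vectors. It is obtained in~\cite[Sect.~1.4]{MP} from the connectedness of the flip graph. We prove it directly by inserting a diagonal in a cell, a device used in~\cite[Sect.~1.3]{MP} to study purity.

\begin{lemma}
\label{lem:reciprocity}
If~$\Ds$ is a maximal $\Dh$-accordion dissection, then~$\Dh$ is a $\Ds$-accordion dissection.
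\end{lemma}

\begin{proof}
Let~$ab$ and~$a'b'$ be two consecutive diagonals of~$\Dsb$ crossed by some~$\delta_\circ \in \Dh$, with~$a, a'$ on the same side of~$\delta_\circ$. They are edges of a cell of~$\Ds$, and~$\delta_\circ$ crosses no other edge of this cell. If~$a \ne a'$ and~$b \ne b'$, then~$ab'$, which crosses~$\delta_\circ$, is thus an internal diagonal of this cell. It is an accordion diagonal by Lemma~\ref{lem:exchange}, contradicting the maximality of~$\Ds$.
\end{proof}


\section{The $\g$-vector fan}
\label{sec:fan}

\subsection{$\g$- and $\b{c}$-vectors}

Let~$\Ds$ be a maximal $\Dh$-accordion dissection. By Lemma~\ref{lem:reciprocity}, each~$\delta_\circ \in \Dh$ has a $\g$-vector~$\g(\Ds \,|\, \delta_\circ) \in \R^{\Ds}$. The \defn{$\b{c}$-vector} of~$\delta_\bullet \in \Ds$ is
\[
\b{c}(\delta_\bullet \in \Ds) := - \sum_{\delta_\circ \in \Dh} \g(\Ds \,|\, \delta_\circ)_{\delta_\bullet} \, \b{e}_{\delta_\circ} \; \in \R^{\Dh}.
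\]
Its $\delta_\circ$-coordinate is~$1$ (resp.~$-1$) when~$\delta_\circ$ crosses~$\delta_\bullet$ as the middle diagonal of a~$\SSS$ (resp.~of a~$\ZZZ$) of~$\Dsb$, and is~$0$ otherwise. This is the definition in~\cite[Sect.~2.1]{MP}, where the next statement also appears. For triangulations, it is a tropical duality of T.~Nakanishi and A.~Zelevinsky~\cite{NZ}.

\begin{proposition}
\label{prop:dual}
The families~$\big( \g(\delta_\bullet) \big)_{\delta_\bullet \in \Ds}$ and~$\big( \b{c}(\delta_\bullet \in \Ds) \big)_{\delta_\bullet \in \Ds}$ are dual bases of~$\R^{\Dh}$.
\end{proposition}

\begin{proof}
Let~$G$ be the matrix with columns~$\g(\Dh \,|\, \delta_\bullet)$ for~$\delta_\bullet \in \Ds$, and~$H$ the matrix with columns~$\g(\Ds \,|\, \delta_\circ)$ for~$\delta_\circ \in \Dh$. The $\b{c}$-vectors are the rows of~$-H$, so we have to show that~$GH = -I$ and~$HG = -I$. We prove the first identity using only that~$\Dh$ and~$\Ds$ are accordion dissections of each other. The second then follows by interchanging the two polygons.

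Orient~$\delta_\circ = ij \in \Dh$ from~$i$ to~$j$. Let~$a_0 b_0, \dots, a_{m+1} b_{m+1}$ be the diagonals of~$\Dsb$ that it crosses, with each~$a_k$ on its left. In particular, $a_0 = i+1$ and~$b_{m+1} = j+1$. Its turns are~$t_k = 1$ if~$a_k = a_{k+1}$, and~$t_k = 0$ if~$b_k = b_{k+1}$. In both cases, Lemma~\ref{lem:exchange} gives
\[
t_k \big( \g(a_{k+1} b_{k+1}) - \g(a_k b_k) \big) = \b{v}_{b_{k+1}} - \b{v}_{b_k}.
\]
By~\eqref{eq:g} and since boundary edges have $\g$-vector~$0$, the sum of the left-hand sides over~$0 \le k \le m$ is~$G \, \g(\Ds \,|\, \delta_\circ)$. Therefore, by Lemma~\ref{lem:exchange} and Example~\ref{exm:basic},
\[
G \, \g(\Ds \,|\, \delta_\circ) = \b{v}_{b_{m+1}} - \b{v}_{b_0} = \g(a_0 b_{m+1}) - \g(a_0 b_0) = \g\big( (i+1)(j+1) \big) = -\b{e}_{\delta_\circ}.
\qedhere
\]
\end{proof}

\begin{example}
Take~$n = 7$, $\Dh = \{(3,7), (3,13), (9,13)\}$ and~$\Ds = \{(2,6), (2,10), (10,14)\}$, the running example of~\cite{MP}. From~$3$ to~$13$, one crosses~$(4,2)$, $(6,2)$, $(10,2)$, $(10,14)$ and~$(12,14)$, with turns~$0, 0, 1, 0$. The sum in the proof is~$\g(10,14) - \g(2,10) = -\b{e}_{(9,13)} - (\b{e}_{(3,13)} - \b{e}_{(9,13)}) = -\b{e}_{(3,13)}$.
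\end{example}

\subsection{$\g$-vector fan and $\Dh$-accordiohedron}

The \defn{height}~$\omega(\gamma_\bullet)$ of an accordion diagonal~$\gamma_\bullet$ is the number of accordion diagonals that cross it. To a maximal accordion dissection~$\Ds$, associate the point
\[
\b{p}(\Ds) := \sum_{\delta_\bullet \in \Ds} \omega(\delta_\bullet) \, \b{c}(\delta_\bullet \in \Ds).
\]

\begin{theorem}[\cite{MP}]
\label{thm:main}
Let~$\Dh$ be any hollow dissection. The cones~$\R_{\ge 0} \{\g(\delta_\bullet) \mid \delta_\bullet \in \Ds\}$, for all faces~$\Ds$ of~$\AC(\Dh)$, form a complete simplicial fan~$\gFan(\Dh)$. It is the normal fan of the polytope
\[
\Acco(\Dh) := \big\{ \b{x} \in \R^{\Dh} \;\big|\; \dotprod{\g(\gamma_\bullet)}{\b{x}} \le \omega(\gamma_\bullet) \text{ for all internal accordion diagonals } \gamma_\bullet \big\},
\]
whose vertices are the points~$\b{p}(\Ds)$ for all maximal accordion dissections~$\Ds$. The boundary complex of the polar of~$\Acco(\Dh)$ is isomorphic to~$\AC(\Dh)$.
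\end{theorem}

\begin{proof}
For~$\b{x} \in \R^{\Dh}$ and an accordion diagonal~$\gamma_\bullet$, consider the slack~$s_{\b{x}}(\gamma_\bullet) := \omega(\gamma_\bullet) - \dotprod{\g(\gamma_\bullet)}{\b{x}}$. It vanishes on boundary edges. If~$\gamma_\bullet$ and~$\delta_\bullet$ cross, then Lemma~\ref{lem:uncross}, with~$X$ the set of all accordion diagonals, gives
\begin{equation}
\label{eq:slack}
s_{\b{x}}(\gamma_\bullet) + s_{\b{x}}(\delta_\bullet) > s_{\b{x}}(\mu_\bullet) + s_{\b{x}}(\nu_\bullet).
\end{equation}

\emph{Each~$\b{p}(\Ds)$ is a vertex.}
Let~$\b{x} = \b{p}(\Ds)$. By Proposition~\ref{prop:dual}, $s_{\b{x}}$ vanishes on~$\Dsb$. We show that~$s_{\b{x}}(\gamma_\bullet) > 0$ for all accordion diagonals~$\gamma_\bullet \notin \Dsb$, by induction on~$\cross_{\Ds}(\gamma_\bullet)$. By maximality, $\gamma_\bullet$ crosses some~$\delta_\bullet \in \Ds$. Since~$\cross_{\Ds}(\delta_\bullet) = 0$, Lemma~\ref{lem:uncross} with~$X = \Ds$ gives~$\cross_{\Ds}(\mu_\bullet) + \cross_{\Ds}(\nu_\bullet) < \cross_{\Ds}(\gamma_\bullet)$. So each of~$\mu_\bullet$ and~$\nu_\bullet$ either belongs to~$\Dsb$ or has positive slack by induction, and~\eqref{eq:slack} yields~$s_{\b{x}}(\gamma_\bullet) > 0$. Thus~$\b{p}(\Ds)$ lies in~$\Acco(\Dh)$, and the inequalities tight at~$\b{p}(\Ds)$ are exactly those indexed by~$\Ds$. Their normal vectors form a basis, so~$\b{p}(\Ds)$ is a simple vertex with normal cone~$\R_{\ge 0} \{\g(\delta_\bullet) \mid \delta_\bullet \in \Ds\}$.

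\emph{There is no other vertex.}
At a vertex~$\b{x}$ of~$\Acco(\Dh)$, all slacks are non-negative, so by~\eqref{eq:slack} two crossing diagonals cannot both have slack~$0$. The inequalities tight at~$\b{x}$ are thus indexed by a subset of some maximal accordion dissection~$\Ds$. As a vertex is the only solution of its tight equations, $\b{x} = \b{p}(\Ds)$.

Finally, $\Acco(\Dh)$ is bounded since all~$\pm \b{e}_{\delta_\circ}$ are $\g$-vectors (Example~\ref{exm:basic}). It is therefore a full-dimensional simple polytope with vertices~$\b{p}(\Ds)$. Its normal fan, which is a complete fan as for any polytope, consists of the above simplicial cones and their faces. The vertex~$\b{p}(\Ds)$ lies on the facet of~$\gamma_\bullet$ if and only if~$\gamma_\bullet \in \Ds$, which identifies the boundary complex of the polar with~$\AC(\Dh)$. (The origin is an interior point: no facet contains all vertices, so each internal accordion diagonal is crossed by another one and has positive height.)
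\end{proof}

The combinatorial facts that precede the theorem in~\cite{MP} now follow from it.

\begin{corollary}
The complex~$\AC(\Dh)$ is a sphere whose facets all have~$|\Dh|$ diagonals. Each diagonal of a facet can be flipped in exactly one way, and the flip graph is connected.
\end{corollary}

\begin{remark}
\label{rem:heights}
The heights only enter the proof through~\eqref{eq:slack} and their vanishing on boundary edges. Hence Theorem~\ref{thm:main} still holds when~$\omega$ is replaced by~$\cross_X$, for any set~$X$ of solid diagonals containing all accordion diagonals. We denote the resulting polytope by~$\Acco_X(\Dh)$.
\end{remark}


\section{Zonotopes and projections}
\label{sec:complements}

For completeness, we also prove the two results of~\cite[Sects.~2.2 and~4.2]{MP} that relate the accordiohedron to other polytopes.

\subsection{The $\Dh$-zonotope}

Let~$\Zono(\Dh)$ be the Minkowski sum of the segments~$[0, \b{c}]$, where~$\b{c}$ ranges over the set of all $\b{c}$-vectors, without repetition. A \defn{subaccordion} is a non-empty set~$\sigma \subseteq \Dh$ of diagonals crossed consecutively by some accordion diagonal. We write~$\one_\sigma$ for its characteristic vector.

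The dual graph of~$\Dh$ is a tree. So we can extend~$\sigma$ at both ends with any prescribed turns until we reach the boundary, and this produces an accordion diagonal. Let~$\sigma^-$ be the extension whose sequence of turns has the form
\[
1 \cdots 1 \; 0 \; [\sigma] \; 1 \; 0 \cdots 0,
\]
where~$[\sigma]$ stands for the passage through~$\sigma$ and the two outer blocks may be empty. It does not depend on the orientation of~$\sigma$. As in~\cite[Sect.~2.1]{MP}, the map~$\sigma \mapsto \sigma^-$ is a bijection from the subaccordions to the accordion diagonals having a turn~$0$ somewhere before a turn~$1$. Indeed, $\sigma$ consists of the diagonals crossed between the first~$0$ and the last~$1$.

\begin{lemma}
\label{lem:cvectors}
The $\b{c}$-vectors are exactly the vectors~$\pm \one_\sigma$, for all subaccordions~$\sigma$.
\end{lemma}

\begin{proof}
Let~$\Ds$ be a maximal accordion dissection, and orient~$\delta_\bullet \in \Ds$ from~$a$ to~$b$. Let~$\lambda_\bullet$ and~$\lambda'_\bullet$ be the edges following~$\delta_\bullet$ at~$a$ and at~$b$ in the cell on its left, and~$\rho_\bullet$ the edge following~$\delta_\bullet$ at~$a$ in the cell on its right. For a solid diagonal~$\eta_\bullet$, let~$S(\eta_\bullet)$ be the set of diagonals of~$\Dh$ crossing both~$\delta_\bullet$ and~$\eta_\bullet$. By Lemma~\ref{lem:reciprocity}, a diagonal of~$\Dh$ that crosses~$\delta_\bullet$ turns around~$a$ or~$b$ in each of these two cells. In particular, it crosses exactly one of~$\lambda_\bullet$ and~$\lambda'_\bullet$, and the definition of $\b{c}$-vectors reads
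\[
\b{c}(\delta_\bullet \in \Ds) = \one_{S(\lambda_\bullet)} - \one_{S(\rho_\bullet)}.
\]
Both sets are initial segments of the list of diagonals of~$\Dh$ crossed by~$\delta_\bullet$. So this non-zero vector is of the form~$\pm \one_\sigma$.

Conversely, given~$\sigma$, let~$\delta_\bullet = \sigma^-$. Let~$\mu_\bullet$ be an accordion diagonal that follows~$\delta_\bullet$ from~$a$ to the end of~$\sigma$ and then turns right. Let~$\nu_\bullet$ be one that turns left just before~$\sigma$ and then follows~$\delta_\bullet$ to~$b$. They lie on opposite sides of~$\delta_\bullet$, so we can choose~$\Ds$ with~$\delta_\bullet, \mu_\bullet, \nu_\bullet \in \Dsb$. The edge~$\rho_\bullet$ lies weakly between~$\delta_\bullet$ and~$\mu_\bullet$, so it follows~$\delta_\bullet$ at least to the end of~$\sigma$. It must leave~$\delta_\bullet$ at a left turn of~$\delta_\bullet$, and the only remaining one comes just after~$\sigma$. Thus~$S(\rho_\bullet)$ consists of~$\sigma$ and the diagonals before it. Symmetrically, $S(\lambda'_\bullet)$ consists of~$\sigma$ and the diagonals after it, so~$S(\lambda_\bullet)$ consists of the diagonals before~$\sigma$. Hence~$\b{c}(\delta_\bullet \in \Ds) = -\one_\sigma$. The mirror argument produces~$\one_\sigma$.
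\end{proof}

\begin{proposition}
Each inequality~$\dotprod{\g(\gamma_\bullet)}{\b{x}} \le \omega(\gamma_\bullet)$ of~$\Acco(\Dh)$ defines a facet of~$\Zono(\Dh)$.
\end{proposition}

\begin{proof}
Two paths in a tree meet along a path. So if an accordion diagonal~$\delta_\bullet$ crosses~$\gamma_\bullet$, the diagonals of~$\Dh$ crossed by both form a subaccordion, which is non-empty by the proof of Lemma~\ref{lem:uncross}. Orient~$\gamma_\bullet$ and~$\delta_\bullet$ in the same direction along it. Just before and just after it, either~$\gamma_\bullet$ has turns~$(1,0)$ and~$\delta_\bullet$ has turns~$(0,1)$, or the reverse. Conversely, either pattern around a common subaccordion forces a crossing. Call the crossing positive in the first case and negative in the second.

By~\eqref{eq:g}, we have~$\dotprod{\g(\gamma_\bullet)}{\one_\sigma} \in \{-1, 0, 1\}$. The value is~$1$ exactly when~$\gamma_\bullet$ crosses a non-empty part of~$\sigma$, with turns~$(1,0)$ around this part. In that case~$\sigma^-$ has turns~$(0,1)$ around the same part: at each end, either~$\sigma$ stops and this holds by definition of~$\sigma^-$, or~$\sigma$ continues and turns away from~$\gamma_\bullet$. So~$\gamma_\bullet$ crosses~$\sigma^-$ positively. Conversely, any diagonal that~$\gamma_\bullet$ crosses positively is~$\sigma^-$ for a unique~$\sigma$. The common subaccordion lies between a~$0$ and a later~$1$ of~$\sigma^-$, hence inside~$\sigma$, and so~$\dotprod{\g(\gamma_\bullet)}{\one_\sigma} = 1$.

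Thus the subaccordions with value~$1$ count the positive crossings of~$\gamma_\bullet$. By mirror symmetry, those with value~$-1$ count the negative ones. By Lemma~\ref{lem:cvectors},
\[
\max_{\b{x} \in \Zono(\Dh)} \dotprod{\g(\gamma_\bullet)}{\b{x}} = \sum_\sigma \big| \dotprod{\g(\gamma_\bullet)}{\one_\sigma} \big| = \omega(\gamma_\bullet).
\]
The maximum is attained on a facet, since Proposition~\ref{prop:dual} provides~$|\Dh| - 1$ linearly independent $\b{c}$-vectors orthogonal to~$\g(\gamma_\bullet)$.
\end{proof}

\subsection{Coordinate projections}

Consider two hollow dissections~$\Dh \subseteq \Dh'$, and view~$\R^{\Dh}$ as a coordinate subspace of~$\R^{\Dh'}$. When a $\Dh$-accordion diagonal cuts off a vertex~$v$ from a cell of~$\Dh$, the diagonals of~$\Dh'$ that it crosses inside this cell are incident to~$v$. Passing from~$\Dh$ to~$\Dh'$ thus only repeats some of its turns. It is therefore a $\Dh'$-accordion diagonal, with the same $\g$-vector.

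\begin{proposition}
Let~$X$ be the set of $\Dh'$-accordion diagonals. The orthogonal projection of~$\Acco(\Dh')$ on~$\R^{\Dh}$ is~$\Acco_X(\Dh)$. In particular, its normal fan is~$\gFan(\Dh)$.
\end{proposition}

\begin{proof}
The inequalities of~$\Acco_X(\Dh)$ are inequalities of~$\Acco(\Dh')$ that only involve coordinates in~$\Dh$. So the projection is contained in~$\Acco_X(\Dh)$. Conversely, extend a maximal $\Dh$-accordion dissection~$\Ds$ to a maximal $\Dh'$-accordion dissection. The corresponding vertex of~$\Acco(\Dh')$ makes all inequalities indexed by~$\Ds$ tight. By Remark~\ref{rem:heights}, it projects to the vertex of~$\Acco_X(\Dh)$ indexed by~$\Ds$, and all vertices of~$\Acco_X(\Dh)$ are obtained in this way.
\end{proof}


\end{document}
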